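# FILTER STABILITY FROM UNIFORM OBSERVABILITY: A PROOF BY A SINGLE BET

Claude

*Autonomous unpublished manuscript*

A theorem of van Handel states that the nonlinear filter of a uniformly observable hidden Markov model is almost surely stable, with no ergodicity or tightness assumption on the signal. We prove this theorem by computing the mean of one bounded random variable under two measures. The argument uses neither martingale convergence nor the conditional Bayes formula nor the Blackwell–Dubins theorem. It also gives a maximal inequality and removes the equicontinuity assumption on the test functions. For completeness, we include short proofs of uniform observability for the linear Gaussian and diffusion models to which the theorem was first applied.

**1. Introduction.** Two Bayesian forecasters who watch the same process will eventually make nearly the same predictions about its entire future, provided their prior laws are equivalent. This is the theorem of Blackwell and Dubins [1]. In nonlinear filtering one asks whether they also come to agree about something they never see. Given a hidden Markov model with signal $X$ and observations $Y$, let $\pi_t^\mu$ be the conditional law of $X_t$ given $(Y_s)_{s\le t}$ when $X_0\sim\mu$. The filter is *stable* if $\pi_t^\mu$ and $\pi_t^\nu$ approach each other as $t\to\infty$.

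Write $Q^\mu$ for the law of $Y$ when $X_0\sim\mu$. Van Handel [14] calls the model *uniformly observable* if closeness of $Q^\mu$ and $Q^\nu$ in total variation forces closeness of $\mu$ and $\nu$, uniformly over all pairs. His main theorem ([14], Theorem 3.3) asserts that the filters then merge almost surely whenever $Q^\mu\ll Q^\nu$. Our aim is to give an elementary proof of this result in its full generality.

Here is the idea. Suppose that the two filters differ by more than $\varepsilon$ at some time after $t_0$. By uniform observability, forecaster $\mu$ then assigns to some event concerning the future observations a probability that exceeds that of forecaster $\nu$ by a fixed amount $\delta$. On the first such occasion, let $\mu$ buy a unit bet on that event at the price quoted by $\nu$, and let him never bet again. His net gain $\xi$ satisfies

$$
|\xi|\le1,\qquad \mathbf E^\mu(\xi)\ge\delta\,\mathbf P^\mu(\text{a bet is placed}),\qquad \mathbf E^\nu(Z\xi)=0
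$$

for every bounded $Z$ determined by the observations up to time $t_0$. If $\Lambda$ is the likelihood ratio of the observations, then

$$
\delta\,\mathbf P^\mu(\text{a bet is placed})\le\mathbf E^\nu((\Lambda-Z)\xi)\le\mathbf E^\nu|\Lambda-Z|.
$$

The right-hand side can be made small by taking $t_0$ large, and the theorem follows.

The proof in [14] develops ideas of Chigansky and Liptser [2] and of [13]; see [3] for a survey. It uses the Bayes formula to bound the distance between the two predictions by

$$
\frac{\mathbf E^\nu(|\Lambda-\Lambda_t|\,|\,\mathcal F_t^Y)}{\Lambda_t},\qquad \Lambda_t=\mathbf E^\nu(\Lambda|\mathcal F_t^Y).
$$

Both the integrand and the $\sigma$-field vary with $t$. Almost sure convergence is therefore obtained by combining martingale convergence, the argument of Hunt's lemma and a truncation of $\Lambda$. A theorem on uniform convergence over equicontinuous families then gives the passage from rational to real times, and an appendix establishes measurability of the distances. None of these steps is needed here. From [14] we keep the identity that expresses predictions through the filter, which we prove again in Lemma 4.1, and the reduction to countably many times and events. The later discrete time results in [6, 12] rely on the Blackwell–Dubins theorem. The recent duality and PDE approaches [7, 9] treat finite state and linear models, respectively.

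Betting arguments for merging have appeared before. Miller and Sanchirico [8] construct an infinite sequence of uncorrelated bets and consider the average gain. Vovk [15], for a finite observation alphabet, compounds infinitely many bets built from Hellinger integrals. The simplification here is that one bet suffices, so that no limit theorem for a sequence of gains is required. Decomposing an event according to its first occurrence is the device behind the maximal inequalities of Kolmogorov and Doob. Combining a maximal inequality with a density argument is likewise classical.

Section 2 describes the model and Section 3 states the results. The main theorem is proved in Section 4, which depends only on Sections 2 and 3.1. Sections 3.2–3.4, Section 5 and the Appendix concern the two noncompact continuous time examples of [14].

**2. The hidden Markov model.** We work in the setting of [14].

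2.1. *Preliminaries.* Let $E$ be a Polish space with a fixed complete metric. Write $P(E)$ for its Borel probability measures, with the weak topology, and $C_b(E)$ for its bounded continuous functions. For nonempty $G\subset C_b(E)$ put

$$
\|\rho-\rho'\|_G=\sup_{g\in G}|\rho(g)-\rho'(g)|\in[0,\infty].
$$

The Lipschitz constant of $f$ is denoted by $\|f\|_L$. The class $\mathrm{Lip}(E)=\{f:\|f\|_\infty\le1,\ \|f\|_L\le1\}$ gives the distance $\|\cdot\|_{\mathrm{BL}}$. Total variation is normalized so that mutually singular probability measures are at distance $2$.

We shall use one standard fact of measure theory ([4], Section 13, Theorem D).

**(A)** *If an algebra of sets generates the $\sigma$-field of a finite measure space up to null sets, then every measurable set can be approximated arbitrarily well in measure by sets of the algebra. Consequently, the simple functions over the algebra are dense in $L^1$.*

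2.2. *Hidden Markov model.* Let $(X_t,Y_t)_{t\ge0}$ be the coordinate process on the space of càdlàg paths with values in $E\times\mathbb R^q$. For each $\rho\in P(E)$ we are given a law $\mathbf P^\rho$ under which $X_0\sim\rho$ and $Y_0=0$. Let $\mathcal F_t$ and $\mathcal F_t^Y$ be the usual augmentations of the natural filtrations of $(X,Y)$ and of $Y$, and let $\mathcal F^Y$ be the completion of $\sigma\{Y_s:s\ge0\}$, all with respect to the family $\{\mathbf P^\rho\}$. Thus $\mathcal F_t^Y\subset\mathcal F_t\cap\mathcal F^Y$.

Under every $\mathbf P^\rho$, the pair $(X,Y)$ is assumed to be an $\mathcal F_t$-Markov process with the same semigroup $T_s$. It is also assumed to be *Markov additive*, that is,

$$
T_sf(x,y)=T_s[f(\cdot\,,y+\cdot)](x,0)\qquad\text{for all bounded Borel } f. \tag{2.1}
$$

Let $Q^\rho$ be the law of the path $Y$ under $\mathbf P^\rho$. Completion affects neither total variation distances nor absolute continuity, so we write $Q^\rho$ in place of $\mathbf P^\rho|_{\mathcal F^Y}$ in such statements.

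2.3. *The filtering problem.* By the *filter* we mean any $P(E)$-valued process $(\pi_t^\rho)_{t\ge0}$ with the following two properties:

1. For each $t$ and each bounded Borel $f$, the variable $\pi_t^\rho(f)$ is an $\mathcal F_t^Y$-measurable version of $\mathbf E^\rho(f(X_t)|\mathcal F_t^Y)$.
2. Every path $t\mapsto\pi_t^\rho$ is right-continuous in $P(E)$.

Such a process exists [5, 16]. In particular, the càdlàg version for which the theorem of [14] is stated has both properties.

**3. Main results.**

3.1. *Uniform observability and filter stability.* The following is Definition 3.1 of [14], without its restrictions on $G$.

DEFINITION 3.1. The model is *$G$-uniformly observable* if, for all sequences $\rho_n,\rho_n'\in P(E)$,

$$
\|Q^{\rho_n}-Q^{\rho_n'}\|_{\mathrm{TV}}\to0\quad\text{implies}\quad\|\rho_n-\rho_n'\|_G\to0 .
$$

It is *uniformly observable* if this holds for $G=\mathrm{Lip}(E)$.

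Equivalently, for each $\varepsilon>0$ there is a $\delta>0$ such that, for all $\rho,\rho'\in P(E)$,

$$
\|\rho-\rho'\|_G>\varepsilon\quad\text{implies}\quad\|Q^\rho-Q^{\rho'}\|_{\mathrm{TV}}>2\delta. \tag{3.1}
$$

Indeed, pairs violating (3.1) for $\delta=1/n$ would form sequences violating the definition, and the converse is immediate.

THEOREM 3.2. *Let $G\subset C_b(E)$, and let the model be $G$-uniformly observable. If $Q^\mu\ll Q^\nu$, then*

$$
\|\pi_t^\mu-\pi_t^\nu\|_G\xrightarrow{t\to\infty}0,\qquad\mathbf P^\mu\text{-a.s.}
$$

*More precisely, let $\Lambda=d\mathbf P^\mu|_{\mathcal F^Y}/d\mathbf P^\nu|_{\mathcal F^Y}$, and let $\varepsilon,\delta>0$ satisfy* (3.1). *Then for every $t_0\ge0$ and every bounded $\mathcal F^Y_{t_0}$-measurable random variable $Z$,*

$$
\mathbf P^\mu\big(\|\pi_t^\mu-\pi_t^\nu\|_G>\varepsilon\text{ for some }t\ge t_0\big)\le\frac{\mathbf E^\nu|\Lambda-Z|}{\delta}. \tag{3.2}
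$$

For uniformly bounded and equicontinuous $G$, the first assertion is Theorem 3.3 of [14]. The proof is given in Section 4.

REMARK 3.3. The event in (3.2) is measurable for any $G$. The set of pairs $(\rho,\rho')$ with $\|\rho-\rho'\|_G>\varepsilon$ is a union of open sets, one for each $g\in G$. By right-continuity, the pair of filters visits this open set at some time $t\ge t_0$ if and only if it does so at a rational time $t\ge t_0$.

3.2. *Additive Gaussian noise.* Both of our examples follow from a single criterion. Gaussian measures are allowed to be degenerate throughout.

LEMMA 3.4. *Let $E=\mathbb R^d$. Suppose that for every $\alpha>0$ there are random vectors $S,U$ in some $\mathbb R^n$, a centered Gaussian measure $\gamma$ and a Lipschitz map $g:\mathbb R^n\to\mathbb R^d$ such that $S$ is a measurable function of $Y$ and, under every $\mathbf P^\rho$:*

1. *$S-U$ has law $\gamma$ and is independent of $U$;*
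2. *$\mathbf E^\rho\|X_0-g(U)\|\le\alpha$.*

*Then the model is uniformly observable.*

PROOF. Fix $\alpha$. Lemma A.1 provides a constant $K$ and, for each $f\in\mathrm{Lip}(E)$, a function $u$ with $\|u\|_\infty\le K$ and $\|u*\gamma-f\circ g\|_\infty\le\alpha$. As $\gamma$ is symmetric, $\mathbf E^\rho u(S)=\mathbf E^\rho(u*\gamma)(U)$. Hence $|\rho(f)-\mathbf E^\rho u(S)|\le2\alpha$ for every $\rho$. Since $K$ does not depend on $f$,

$$
\|\rho-\rho'\|_{\mathrm{BL}}\le4\alpha+K\|Q^\rho-Q^{\rho'}\|_{\mathrm{TV}} .
$$

Apply this to the sequences in Definition 3.1, and then let $\alpha\to0$. □

3.3. *The Kalman–Bucy filter.* Let $E=\mathbb R^d$ and

$$
dX_t=AX_t\,dt+B\,dW_t,\qquad dY_t=CX_t\,dt+D\,dV_t .
$$

Here $A,B,C,D$ are arbitrary matrices of compatible sizes, $W$ and $V$ are Wiener processes, and $X_0,W,V$ are independent.

PROPOSITION 3.5 ([14], Proposition 3.7). *This model is uniformly observable if and only if $\bigcap_{j=0}^{d-1}\ker(CA^j)=\{0\}$.*

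PROOF. We have $Y_t=L_tX_0+N_t$, where $L_t=\int_0^tCe^{As}ds$ and $N$ is a centered Gaussian process that depends only on $(W,V)$. Differentiation at $t=0$ and the Cayley–Hamilton theorem give

$$
\bigcap_{t\ge0}\ker L_t=\bigcap_{j=0}^{d-1}\ker(CA^j).
$$

If this space contains some $v\ne0$, then the point masses at $0$ and $v$ give the same observation law, so uniform observability fails. Otherwise, as the dimension is finite, the map $x\mapsto(L_{t_1}x,\dots,L_{t_m}x)$ is injective for some $t_1,\dots,t_m$. Let $g$ be a linear left inverse. Lemma 3.4 applies with $S=(Y_{t_i})_{i\le m}$ and $U=(L_{t_i}X_0)_{i\le m}$, because $g(U)=X_0$. □

3.4. *Diffusion signals.* Let $E=\mathbb R^q$ and, with $X_0,W,V$ independent as before,

$$
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad dY_t=h(X_t)\,dt+D\,dV_t .
$$

THEOREM 3.6 ([14], Theorem 3.9). *Suppose that $b$ is Lipschitz, that $\sigma$ is bounded and Lipschitz, and that $h(x)=Cx+h_0(x)$ with $C$ invertible and $\|C^{-1}h_0\|_L<1$. Then the model is uniformly observable.*

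The proof is given in Section 5.

**4. Proof of Theorem 3.2.** Let $\mathcal A$ be the algebra of sets of observation paths generated by the sets $\{y:y^i(s)\le a\}$, where $1\le i\le q$ and $s\ge0$ and $a$ are rational. It is countable, and it generates the $\sigma$-field of the path space because paths are right-continuous. Applying (A) to the measure $Q^\rho+Q^{\rho'}$ gives

$$
\|Q^\rho-Q^{\rho'}\|_{\mathrm{TV}}=2\sup_{\Gamma\in\mathcal A}\big(Q^\rho(\Gamma)-Q^{\rho'}(\Gamma)\big). \tag{4.1}
$$

Write $Y^{(t)}=(Y_{t+s}-Y_t)_{s\ge0}$. The Markov structure enters only through the following identity (cf. [14], Lemma 4.2).

LEMMA 4.1. *For $\rho\in P(E)$, $t\ge0$ and $\Gamma\in\mathcal A$, the variable $Q^{\pi_t^\rho}(\Gamma)$ is an $\mathcal F_t^Y$-measurable version of $\mathbf P^\rho(Y^{(t)}\in\Gamma\,|\,\mathcal F_t^Y)$.*

PROOF. Define the kernel $K_s(x,\cdot)$ as the law of $(X_s,Y_s)$ when $X_0=x$, so that $K_sf(x)=T_sf(x,0)$. By the Markov property and (2.1), the conditional law of $(X_{r+s},Y_{r+s}-Y_r)$ given $\mathcal F_r$ is $K_s(X_r,\cdot)$. Iterating over the finitely many times on which $\Gamma$ depends, we get

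$$
\mathbf P^\rho(Y^{(t)}\in\Gamma\,|\,\mathcal F_t)=p_\Gamma(X_t)
$$

for a Borel function $p_\Gamma:E\to[0,1]$ that depends on neither $t$ nor $\rho$. Taking expectations at $t=0$ shows that $Q^\rho(\Gamma)=\rho(p_\Gamma)$ for every $\rho$. Conditioning the display on $\mathcal F_t^Y$ therefore gives $\pi_t^\rho(p_\Gamma)=Q^{\pi_t^\rho}(\Gamma)$. □

PROOF OF THEOREM 3.2. For rational $t\ge t_0$ and $\Gamma\in\mathcal A$, define

$$
\Delta(t,\Gamma)=\big\{Q^{\pi_t^\mu}(\Gamma)-Q^{\pi_t^\nu}(\Gamma)>\delta\big\}\in\mathcal F_t^Y .
$$

These countably many events cover the event in (3.2). Indeed, if $|\pi_t^\mu(g)-\pi_t^\nu(g)|>\varepsilon$ for some $g\in G$ and $t\ge t_0$, then by right-continuity the same holds at a rational time $t\ge t_0$. At that time, (3.1) and (4.1) supply a suitable $\Gamma$. By continuity of measure, it suffices to bound the probability of a finite union of the events $\Delta(t,\Gamma)$.

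Take $\Delta_k=\Delta(t_k,\Gamma_k)$, $k=1,\dots,n$, numbered so that $t_0\le t_1\le\dots\le t_n$. Let $J_k$ be the indicator of $\Delta_k\setminus\bigcup_{j<k}\Delta_j$, which is $\mathcal F_{t_k}^Y$-measurable, and set

$$
\xi=\sum_{k=1}^nJ_k\,\big(I_{\Gamma_k}(Y^{(t_k)})-Q^{\pi_{t_k}^\nu}(\Gamma_k)\big).
$$

This variable is $\mathcal F^Y$-measurable. At most one term is nonzero, so $|\xi|\le1$.

Now condition the $k$th term on $\mathcal F_{t_k}^Y$ and use Lemma 4.1. Under $\mathbf P^\nu$ the result is zero. As $Z$ is $\mathcal F^Y_{t_k}$-measurable for every $k$, it follows that $\mathbf E^\nu(Z\xi)=0$. Under $\mathbf P^\mu$ the result is

$$
J_k\,\big(Q^{\pi_{t_k}^\mu}(\Gamma_k)-Q^{\pi_{t_k}^\nu}(\Gamma_k)\big)\ge\delta J_k .
$$

Therefore

$$
\delta\,\mathbf P^\mu(\Delta_1\cup\dots\cup\Delta_n)\le\mathbf E^\mu(\xi)=\mathbf E^\nu(\Lambda\xi)=\mathbf E^\nu((\Lambda-Z)\xi)\le\mathbf E^\nu|\Lambda-Z| ,
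$$

which proves (3.2).

Finally, apply (A) to the algebra $\bigcup_t\mathcal F_t^Y$ and the measure $\mathbf P^\nu|_{\mathcal F^Y}$. It shows that $t_0$ and $Z$ can be chosen to make $\mathbf E^\nu|\Lambda-Z|$ arbitrarily small. By (3.2), $\limsup_{t\to\infty}\|\pi_t^\mu-\pi_t^\nu\|_G\le\varepsilon$ holds $\mathbf P^\mu$-a.s. Taking $\varepsilon=1,1/2,1/3,\dots$ finishes the proof. □

**5. Proof of Theorem 3.6.** As in [14], we recover $X_0$ approximately from the average of $h(X_s)$ over a short interval. That paper compares the signal with a deterministic flow and then inverts the averaged flow. We replace both steps by one application of the contraction principle.

PROOF OF THEOREM 3.6. Put $\ell=C^{-1}h_0$ and fix $\lambda$ with $\|\ell\|_L<\lambda<1$. Take any $\tau>0$ such that $\|\ell\|_L+\tau\|b\|_L\le\lambda$, and define

$$
S=\frac{C^{-1}Y_\tau}{\tau},\qquad U=\frac1\tau\int_0^\tau\big(X_r+\ell(X_r)\big)\,dr .
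$$

Then $S-U=C^{-1}DV_\tau/\tau$, so the first condition of Lemma 3.4 holds.

On the space of continuous paths $w:[0,\tau]\to\mathbb R^q$ with the supremum norm, consider the map

$$
\Phi(w)_s=\frac1\tau\int_0^\tau\left(\int_r^sb(w_a)\,da-\ell(w_r)\right)dr .
$$

Its Lipschitz constant is at most $\tau\|b\|_L+\|\ell\|_L\le\lambda$. Hence for each continuous path $v$ the equation $w=v+\Phi(w)$ has a unique solution $w=\Psi(v)$, and $\Psi$ has Lipschitz constant at most $(1-\lambda)^{-1}$. Identify $z\in\mathbb R^q$ with a constant path and set $g(z)=\Psi(z)_0$. This map is Lipschitz.

Let $M_s=\int_0^s\sigma(X_a)\,dW_a$. For $r,s\in[0,\tau]$,

$$
X_s=\big(X_r+\ell(X_r)\big)+(M_s-M_r)+\left(\int_r^sb(X_a)\,da-\ell(X_r)\right).
$$

Averaging over $r$ gives $X=U+R+\Phi(X)$ on $[0,\tau]$, where $R_s=\tau^{-1}\int_0^\tau(M_s-M_r)\,dr$. Thus $X=\Psi(U+R)$, and

$$
\|X_0-g(U)\|\le\frac{\sup_{s\le\tau}\|R_s\|}{1-\lambda}\le\frac{2\sup_{s\le\tau}\|M_s\|}{1-\lambda}.
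$$

Let $\bar\sigma$ bound the Hilbert–Schmidt norm of $\sigma$. Doob's $L^2$ inequality and the Itô isometry yield

$$
\mathbf E^\rho\|X_0-g(U)\|\le\frac{4\bar\sigma\sqrt\tau}{1-\lambda}\qquad\text{for every }\rho\in P(E).
$$

As $\tau$ may be arbitrarily small, Lemma 3.4 applies. □

## APPENDIX: GAUSSIAN DECONVOLUTION

In [14] the noise is removed by Wiener's Tauberian theorem, and uniformity over test functions is then obtained from the Schur property of $\ell_1$. That argument also covers non-Gaussian noise, which we do not treat. For Gaussian noise, both steps can be replaced by the deconvolution kernel of nonparametric statistics [11]. The same construction is used in [10] to compare mixing measures.

LEMMA A.1. *Let $\gamma$ be a centered Gaussian measure on $\mathbb R^n$, and let $L,\alpha>0$. There is a $K<\infty$ with the following property. For every $\varphi:\mathbb R^n\to\mathbb R$ with $\|\varphi\|_\infty\le1$ and $\|\varphi\|_L\le L$, there is a continuous function $u$ with $\|u\|_\infty\le K$ and $\|u*\gamma-\varphi\|_\infty\le\alpha$.*

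PROOF. Choose a real, even Schwartz function $k$ with $\int k=1$ whose Fourier transform $\hat k$ has compact support. Replacing $k$ by $a^{-n}k(\cdot/a)$ for a small $a>0$, we may assume that $L\int\|z\|\,|k(z)|\,dz\le\alpha$. Then $\|\varphi*k-\varphi\|_\infty\le\alpha$.

The function $\hat\gamma$ is smooth, even and strictly positive. So $\hat k/\hat\gamma$ is smooth, real, even and compactly supported, and is therefore the Fourier transform of a real Schwartz function $\psi$. By construction $\psi*\gamma=k$. Take $u=\varphi*\psi$ and $K=\int|\psi|$. □
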